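# A short proof of the truncated Andrews–Gordon identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Sun used the Bailey lattice to prove a truncated Jacobi triple product identity that contains the Andrews–Gordon identities. We prove it by showing that the multisum satisfies one first-order recurrence in the truncation parameter, and then telescoping. The only result quoted is Jacobi's triple product, which identifies the infinite product at the last step. We also give a short matching proof of Merca's positivity conjecture for triple product tails, one case of which was proved in the same paper.

## 1. Introduction

Write $(a;q)_n=\prod_{r=0}^{n-1}(1-aq^r)$ for $0\le n\le\infty$, and abbreviate it to $(a)_n$. Several arguments denote a product. Put ${n\brack m}=(q)_n/((q)_m(q)_{n-m})$ for $0\le m\le n$, and ${n\brack m}=0$ otherwise. Jacobi's triple product [GR, (II.28)] is

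$$\sum_{j\in\mathbb Z}(-1)^j a^j p^{\binom j2}=(a,p/a,p;p)_\infty. \tag{J}$$

The main theorem of Ding and Sun is the following.

**Theorem 1** ([DS1, Theorem 1.2]). *Let $k\ge1$, $0\le i\le k$ and $\ell\ge0$ be integers. Put*

$$e(j)=\left(k+\tfrac12\right)j^2+\left(k-i-\tfrac12\right)j,\qquad \Theta=(q^{i+1},q^{2k-i},q^{2k+1};q^{2k+1})_\infty,$$

*and, with $N_r=n_r+\dots+n_k$,*

$$S_\ell=\sum_{n_1,\dots,n_k\ge0}\frac{q^{(2\ell+1)(N_1+\dots+N_k)+N_1^2+\dots+N_k^2-N_1-\dots-N_i}}{(q)_{n_1}\cdots(q)_{n_k}\,(q)_{n_k+2\ell}}\cdot\frac{1-q^\ell}{1-q^{\ell+n_k}}.$$

*Then*

$$\frac1\Theta\sum_{j=-\ell}^{\ell-1}(-1)^jq^{e(j)}=1+\frac{(-1)^{\ell-1}q^{e(\ell)}(q)_\infty}{\Theta}\,S_\ell .$$

As in [DS1], the last fraction in $S_\ell$ equals $1$ when $n_k=0$, even if $\ell=0$. The case $\ell=0$ gives the Andrews–Gordon identities [A]. For $k=0$ the statement is undefined, since $\Theta=0$.

### Previous proofs

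The only proof of Theorem 1 that I know of is the one in [DS1]. It starts from the Bailey lattice identity of Agarwal, Andrews and Bressoud [AAB], a $k$-fold transformation with $2k$ auxiliary parameters. It sends those parameters to infinity and inserts a Bailey pair obtained from the very-well-poised ${}_6\phi_5$ summation.

There are known ways to bypass the lattice [ASW, McL, DJK]. They still use Bailey's lemma, an initial Bailey pair, and an extra step to reach general $i$. For $\ell=0$ there is also a probabilistic proof by Fulman [F], extended to all $i$ by Chapman [C].

### What is new

Section 2 gives a direct proof of Theorem 1 for all $k$, $i$ and $\ell$. The new observation is that the multisums for $\ell$ and $\ell+1$ combine *term by term* into a multisum equal to a finite geometric series. This gives

$$(q)_\infty\left(S_\ell+q^{(2k+1)\ell+2k-i}S_{\ell+1}\right)=1-q^{(2\ell+1)(i+1)},$$

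and the theorem follows by telescoping.

The recurrence is proved from scratch, using the $q$-Pascal rule, one shift of the summation indices, and the identity

$$(1-x)(1-zt)+(x-z)(1-t)=(1-z)(1-xt). \tag{1}$$

No Bailey pair, Bailey lemma, matrix inversion or quoted hypergeometric summation is needed.

Proving such identities by $q$-difference equations is an idea of Rogers, Ramanujan and Selberg, used also in [A]. Their systems couple the different values of $i$, whereas here each $i$ has its own first-order equation.

Lemma 2 below is known in another language. For $q=1/p$ and $z=p^{-u}$ it is Delaunay's formula for the Cohen–Lenstra $u$-average of the number of $p^i$-torsion elements of an abelian $p$-group [D], [DJ]. The splitting into successive differences in its proof also appears there, and its weights are those of Fulman's Markov chain. We prove it in full.

Section 3 is independent of Section 2. It gives a new short proof of the positivity theorem [DS1, Theorem 1.7], in the general form conjectured by Merca.

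## 2. Proof of Theorem 1

Let $N$ range over the integer vectors with $N_1\ge\dots\ge N_k\ge0$, and put

$$w_{k,i}(N;z)=\frac{z^{N_1+\dots+N_k}\,q^{N_1^2+\dots+N_k^2-N_1-\dots-N_i}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}\,(q)_{N_k}}.$$

We work with formal power series in $q$ whose coefficients are polynomials in the other variables. The exponent of $q$ above is at least $N_1(N_1-1)$, so all our sums converge formally. The series in Theorem 1 also converge locally uniformly for $|q|<1$, so the formal identity implies the analytic one.

Write $N-\mathbf 1=(N_1-1,\dots,N_k-1)$. Directly from the definition,

$$(1-q^{N_k})\,w_{k,i}(N;z)=z^kq^{k-i}\,w_{k,i}(N-\mathbf 1;zq^2)\qquad(N_k\ge1). \tag{2}$$

### Step 1. A geometric series

**Lemma 2.** *For $k\ge1$ and $0\le i\le k$,*

$$D_{k,i}(z):=\sum_N w_{k,i}(N;z)\,(zq^{N_k+1})_\infty=1+z+\dots+z^i .$$

*Proof.* We first prove the classical finite Durfee rectangle identity

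$$C_n(z):=\sum_{m=0}^n{n\brack m}z^mq^{m^2}(zq^{m+1})_\infty=(zq^{n+1})_\infty . \tag{3}$$

The rule ${n+1\brack m}=q^m{n\brack m}+{n\brack m-1}$ gives

$$C_{n+1}(z)=\sum_{m=0}^n{n\brack m}(zq)^mq^{m^2}(zq^{m+2})_\infty\left[(1-zq^{m+1})+zq^{m+1}\right]=C_n(zq).$$

Since $C_0(z)=(zq)_\infty$, this proves (3).

Letting $n\to\infty$ in (3) gives $D_{1,0}=1$. If $k\ge2$ and $i<k$, then (3) with $n=N_{k-1}$ evaluates the sum over $N_k$ and gives $D_{k,i}=D_{k-1,i}$. In particular $D_{k,0}=1$ for every $k$.

Finally, $w_{k,k-1}=q^{N_k}w_{k,k}$ and $w_{k,k}(N;zq^2)=w_{k,0}(N;zq)$. So by (2),

$$D_{k,k}(z)-D_{k,k-1}(z)=\sum_N(1-q^{N_k})\,w_{k,k}(N;z)(zq^{N_k+1})_\infty=z^kD_{k,0}(zq)=z^k .$$

The lemma follows by induction on $k$. ∎

### Step 2. The recurrence

Fix $k$ and $i$, write $w=w_{k,i}$, and set $z=x^2q$. Define

$$G(x)=\sum_N w(N;z)\,(zq^{N_k})_\infty\,\frac{1-x}{1-xq^{N_k}},$$

where the fraction is $1$ when $N_k=0$. Since $(q^{N_k+2\ell+1})_\infty=(q)_\infty/(q)_{N_k+2\ell}$, we have $G(q^\ell)=(q)_\infty S_\ell$ for every $\ell\ge0$.

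Replacing $x$ by $xq$ replaces $z$ by $zq^2$. Write the summation index of $G(xq)$ as $N-\mathbf 1$ and apply (2). Since $x^{2k+1}q^{2k-i}=xz^kq^{k-i}$ and $x(1-xq)=x-z$, we get

$$x^{2k+1}q^{2k-i}G(xq)=\sum_{N:\,N_k\ge1}w(N;z)\,(zq^{N_k+1})_\infty\,\frac{(x-z)(1-q^{N_k})}{1-xq^{N_k}} .$$

Add this to $G(x)$, and put $t=q^{N_k}$. The coefficient of $w(N;z)(zq^{N_k+1})_\infty$ in the total is $1-z$ if $N_k=0$. If $N_k\ge1$, it is

$$\frac{(1-x)(1-zt)+(x-z)(1-t)}{1-xt},$$

which is again $1-z$, by (1). Lemma 2 therefore gives

$$G(x)+x^{2k+1}q^{2k-i}G(xq)=(1-z)D_{k,i}(z)=1-(x^2q)^{i+1}. \tag{4}$$

### Step 3. Telescoping

Since $e(j)=(k+\frac12)j(j+1)-(i+1)j$, we have

$$e(j+1)-e(j)=(2k+1)j+2k-i,\qquad e(-j-1)-e(j)=(2j+1)(i+1).$$

Put $R_j=(-1)^jq^{e(j)}G(q^j)$ for $j\ge0$. Taking $x=q^j$ in (4) and multiplying by $(-1)^jq^{e(j)}$ gives

$$R_j-R_{j+1}=(-1)^jq^{e(j)}+(-1)^{-j-1}q^{e(-j-1)} .$$

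Sum over $j\ge\ell$. As $e(j)\to\infty$, we have $R_j\to0$, and hence

$$(-1)^\ell q^{e(\ell)}(q)_\infty S_\ell=R_\ell=\sum_{j\in\mathbb Z}(-1)^jq^{e(j)}-\sum_{j=-\ell}^{\ell-1}(-1)^jq^{e(j)} .$$

By (J) with $p=q^{2k+1}$ and $a=q^{2k-i}$, the sum over $\mathbb Z$ is $\Theta$. Dividing by $\Theta$ proves Theorem 1. ∎

## 3. Positivity of the tails

In this section $x$ and $y$ are independent variables and $p=xy$. We write $F\succeq0$ if all coefficients of $F$ are nonnegative. For $k\ge0$ let

$$T_k(x,y)=\sum_{j\ge k}(-1)^{j-k}x^{\binom j2}y^{\binom{j+1}2}(1-x^{2j+1}).$$

**Theorem 3.** *For every $k\ge1$,*

$$\frac{T_k(x,y)}{(x,y;p)_\infty}\succeq0 .$$

Taking $x=q^S$ and $y=q^{R-S}$ with $1\le S<R$ gives Merca's conjecture [M]:

$$\frac{(-1)^k}{(q^S,q^{R-S};q^R)_\infty}\sum_{j\ge k}(-1)^jq^{Rj(j+1)/2}\left(q^{-Sj}-q^{(j+1)S}\right)\succeq0 .$$

The case $R=3S$ is [DS1, Theorem 1.7], proved there by estimating a quasi-polynomial in four ranges.

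Theorem 3 itself was first proved by Ding and Sun in 2026 [DS2], in the variables $z=x$ and $q=xy$. Their proof uses an involution, Frobenius symbols and a bijection of Konan. Zhou [Z] then gave a shorter proof using Heine's transformation and contiguous relations. Zhou also obtained a strict positivity statement, which we do not address.

The proof below matches lattice points. For $k\ge2$ it quotes no identity, and for $k=1$ it quotes only (J).

*Proof.* Put

$$P=\prod_{r\ge1}\frac1{(1-x^{r+1}y^r)(1-x^ry^{r+1})},\qquad\text{so that}\qquad\frac1{(x,y;p)_\infty}=\frac P{(1-x)(1-y)} .$$

Call an integer vector $(A,B)$ *good* if $A\ge3$, $A\le2B$ and $B\le2A$. Every good vector is a sum of vectors of the forms $(r+1,r)$ and $(r,r+1)$ with $r\ge1$:

- If $A>B$, it equals $(A-B-1)(2,1)+(r+1,r)$ with $r=2B-A+1$.
- If $B>A$, use the symmetric formula.
- If $A=B$, it equals $(1,2)+(A-1,A-2)$.

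If $1-u$ is one of the factors in the denominator of $P$, then $(1-u)P\succeq0$. Since $1-uv=(1-u)+u(1-v)$, it follows that

$$(1-x^Ay^B)P\succeq0\qquad\text{for every good }(A,B). \tag{5}$$

**The case $k=1$.** By (J), $T_0=(x,y,p;p)_\infty$. As $T_1=1-x-T_0$, the series in question is

$$\frac P{1-y}-(p;p)_\infty .$$

By the pentagonal case of (J), $(p;p)_\infty=1-p-p^2+\cdots$ has all its coefficients in $\{0,\pm1\}$. The series $P$ has constant term $1$. It also contains $p^n$ for every $n\ge3$, because $(n,n)$ is good. So the difference is $\succeq0$.

**The case $k\ge2$.** Put $X_n=x^{\binom n2}-x^{\binom{n+1}2}$ and $Y_n=y^{\binom n2}-y^{\binom{n+1}2}$. Then $x^{\binom j2}(1-x^{2j+1})=X_j+X_{j+1}$. Collecting the coefficient of each $X_n$ gives

$$T_k=X_k\,y^{\binom{k+1}2}+\sum_{n>k}(-1)^{n-k-1}X_nY_n .$$

Identify the monomial $x^ay^b$ with the lattice point $(a,b)$, and put $M_n=\binom n2-\binom{k+1}2$. Then

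$$F:=\frac{p^{-\binom{k+1}2}\,T_k}{(1-x)(1-y)}$$

is the signed sum of the following lattice points:

- the strip $-k\le a\le-1$, $b\ge0$, with sign $+$;
- for each $n>k$, the square $Q_n=[M_n,M_n+n-1]^2$, with sign $(-1)^{n-k-1}$.

We must show that $FP\succeq0$. By (5), it suffices to match each negative point with its own positive point so that the negative point minus the positive point is good.

Take $n\in\{k+1,k+3,\dots\}$ and write $M=M_n$. The negative square $Q_{n+1}=[M+n,M+2n]^2$ contains the translate of the positive square $Q_n$ by the good vector $(n+1,n)$. Match these points by that translation. The $2n+1$ points in the left column and top row of $Q_{n+1}$ remain, and we match them into the strip.

Give the point $(-s,c)$, where $s\in\{1,2\}$ and $c\ge0$, the label $2c+s$. These points lie in the strip because $k\ge2$, and each positive integer labels exactly one of them.

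- The $n$ points $(a,b)=(M+n,M+n+r)$ with $0\le r<n$ have $2b-a=M+n+2r$. Match each with the label $M+1+r$.
- The $n+1$ points $(a,b)=(M+2n-r,M+2n)$ with $0\le r\le n$ have $2b-a=M+2n+r$. Match each with the label $M+n+1+r$.

This uses the labels $M_n+1,\dots,M_n+2n+1$. Since $M_{n+2}=M_n+2n+1$, different values of $n$ use different labels.

In both cases $2c+s\le2b-a$. For the difference $(A,B)=(a+s,b-c)$, this says exactly that $A\le2B$. Also $B\le M+2n\le2a\le2A$ and $A>n\ge3$. So every difference is good. ∎

### The 6-regular partition conjecture

The conjecture of Ballantine and Merca [BM], proved in [Y] and [DS1], follows at once. By the pentagonal number theorem, it says that

$$T_k(q,q^2)\,\frac{(q^6;q^6)_\infty}{(q;q)_\infty}=\frac{T_k(q,q^2)}{(q,q^2;q^3)_\infty}\cdot\frac1{(q^3;q^6)_\infty}\qquad(k\ge1)$$

has nonnegative coefficients, positive from degree $k(3k+1)/2$ on. The first factor on the right is $\succeq0$ by Theorem 3, and it begins $q^{k(3k+1)/2}(1+q+2q^2+\cdots)$. The second factor is $\succeq0$ and contains every power of $q^3$. This proves both assertions.
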